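# Root-n estimation of multivariate CARMA processes under a logarithmic moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlemm and Stelzer proved that the coefficients of an equidistantly sampled multivariate Lévy-driven CARMA process can be estimated consistently when the noise has two moments, and with a normal limit at rate $\sqrt n$ when it has $4+\delta$ moments. Later work reduced $4+\delta$ to $4$. We obtain both conclusions under a logarithmic moment, which is the condition for the stationary process to exist. The sampling step is fixed and the law of the noise is unknown. One estimator covers Gaussian, stable and arbitrarily heavy-tailed admissible noise. The proof combines an exact identity, which extracts a "damped" autocovariance function from a characteristic function, with a central limit theorem for a renormalised empirical characteristic function.

## 1. The problem and previous results

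Let $L$ be a two-sided Lévy process in $\mathbb R^m$ with Gaussian covariance $\Sigma_G$ and Lévy measure $\nu$. A causal multivariate CARMA (MCARMA) process is the output of a state space model
$$
Y_t=CX_t\in\mathbb R^d,\qquad X_t=\int_{-\infty}^t e^{A(t-s)}B\,dL(s).
$$
Its kernel is $g(t)=Ce^{At}B\,1_{t\ge0}$. We observe $Y$ on a fixed equidistant grid, and take the grid step as the unit of time.

The best results I know for this problem are the following.

* Schlemm and Stelzer [1, Theorem 3.16] show that the quasi maximum likelihood estimator is strongly consistent if $\mathbb E|L(1)|^2<\infty$. It is asymptotically normal if $\mathbb E|L(1)|^{4+\delta}<\infty$, the parametrisation is $C^3$, and a rank condition holds. They state that they cannot verify this condition analytically for their canonical parametrisations.
* Fasen-Hartmann and Mayer [2] prove the same conclusions for the Whittle estimator, with four moments in place of $4+\delta$. The robust estimator of [3] and the recent renewal-sampling result [4] assume $4+\delta$ moments.
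* For symmetric $\alpha$-stable noise with $\alpha<2$, the Whittle estimator is in general inconsistent [5]. The authors of [5] report that no estimator was available for heavy-tailed CARMA processes beyond the Ornstein–Uhlenbeck case.
* Characteristic function estimators exist for scalar stable moving averages [6] and for discrete-time systems driven by Lévy increments [7]. They use a parametric model for the noise.

We remove all power moment assumptions, in every dimension and for every order, without a model for the noise. The estimator is new, and I make no claim about its efficiency.

## 2. Results

We assume the following.

* **(A1)** The state dimension is at most a known number $N$. The eigenvalues of $A$ lie in $\{\operatorname{Re}z<0,\ |\operatorname{Im}z|<\pi\}$.
* **(A2)** $\mathbb E\log(1+|L(1)|)<\infty$.
* **(A3)** For every $x\ne0$, we have $g(\cdot)x\not\equiv0$, and $x\cdot L(1)$ is not almost surely constant.

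The spectral condition in (A1) is the stability and anti-aliasing condition of [1,2]. Assumption (A3) excludes redundant noise coordinates. Given these, (A2) is necessary and sufficient for the stationary process $X$ to exist [8].

Put $\mathcal L_A(Q)=\int_0^\infty e^{At}Qe^{A^Tt}dt$. This is the unique solution $H$ of $AH+HA^T=-Q$. For symmetric $\Sigma$ and $t\geq0$ let
$$
\gamma_\Sigma(t)=\int_0^\infty g(t+s)\Sigma g(s)^Tds=Ce^{At}\mathcal L_A(B\Sigma B^T)C^T .
$$
This would be the autocovariance function of $Y$ if $L(1)$ had covariance $\Sigma$. We regard it as an element of $\mathcal H=L^2((0,\infty);\mathbb R^{d\times d})$.

Fix a radial density $\mu_N\in C_c^\infty(\mathbb R^N)$ whose Fourier transform $\chi(|z|)$ is strictly positive. For example, normalise $(b*b)(w)e^{-|w|^2}$, where $b$ is a nonnegative radial bump function. For $k\le N$, the marginal $\mu_k$ on $\mathbb R^k$ is radial, smooth and compactly supported, and also has Fourier transform $\chi(|z|)$. Define the **damped covariance**
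$$
\Sigma_*=\Sigma_G+\int xx^T\,\chi\big(\|g(\cdot)x\|_{L^2}\big)\,\nu(dx).
$$
Since $\chi$ is positive and rapidly decreasing, (A3) makes $\Sigma_*$ finite and positive definite.

Section 3 constructs an estimator $\hat\gamma_n$ from $Y_1,\dots,Y_{n+2N}$. It uses no information about the model except $N$.

**Theorem 1.** Under (A1)–(A3), $\hat\gamma_n\to\gamma_{\Sigma_*}$ almost surely in $\mathcal H$. Moreover, $\sqrt n(\hat\gamma_n-\gamma_{\Sigma_*})$ converges in law to a centred Gaussian element $\mathbb G$ of $\mathcal H$.

Now let $\Theta\subset\mathbb R^r$ be compact and let $\theta\mapsto(A_\theta,B_\theta,C_\theta)$ be continuous. Suppose every model satisfies (A1) and $g_\theta(\cdot)x\not\equiv0$ for $x\neq0$. Write $\gamma_{\theta,\Sigma}$ for the corresponding functions. The data come from $\theta_0\in\Theta$ and any $L$ satisfying (A2) and (A3).

We use the identifiability and rank conditions of second-order theory. The noise covariance is a free parameter, as it is in the canonical parametrisations of [1].

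* **(I)** If $\gamma_{\theta,\Sigma}=\gamma_{\theta_0,\Sigma_0}$ with $\theta\in\Theta$, $\Sigma\succeq0$ and $\Sigma_0\succ0$, then $(\theta,\Sigma)=(\theta_0,\Sigma_0)$.
* **(R)** The point $\theta_0$ is interior to $\Theta$, and the parametrisation is $C^1$ near it. For each $\Sigma_0\succ0$, the differential of $(\theta,\Sigma)\mapsto\gamma_{\theta,\Sigma}$ at $(\theta_0,\Sigma_0)$ is injective.

Let $(\hat\theta_n,\hat\Sigma_n)$ be a measurable minimiser of $\|\hat\gamma_n-\gamma_{\theta,\Sigma}\|_{\mathcal H}$ over $\theta\in\Theta$ and $\Sigma\succeq0$.

**Theorem 2 (main theorem).**

1. Under (I), $\hat\theta_n\to\theta_0$ almost surely.
2. Under (I) and (R), $\sqrt n(\hat\theta_n-\theta_0)$ has a centred normal limit. More precisely, if $J$ is the differential in (R) at $(\theta_0,\Sigma_*)$, then
$$
\sqrt n\,(\hat\theta_n-\theta_0,\ \hat\Sigma_n-\Sigma_*)\Rightarrow(J^*J)^{-1}J^*\mathbb G .
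$$
3. If (I) holds and $\mathbb E|L(1)|^2<\infty$, there is also a strongly consistent estimator $\hat\Sigma^L_n$ of $\Sigma^L=\operatorname{Cov}L(1)$. If in addition (R) holds and $\mathbb E|L(1)|^4<\infty$, then $\sqrt n(\hat\theta_n-\theta_0,\hat\Sigma_n^L-\Sigma^L)$ has a centred normal limit.

Parts 1 and 2 are the improvement. Part 3 shows that the known conclusions about $\Sigma^L$ are retained.

Conditions (I) and (R) can be verified analytically for invertible models. Let $H_\theta(z)=C_\theta(z-A_\theta)^{-1}B_\theta$.

**Proposition 3.** Let $m=d$. Suppose that for some integer $\ell\ge1$ and every $\theta\in\Theta$:

* $\det H_\theta(z)\ne0$ for $\operatorname{Re}z\ge0$;
* $z^\ell H_\theta(z)$ has an invertible limit as $z\to\infty$.

Suppose that either this limit or $H_\theta(0)$ is independent of $\theta$. Let $\theta_0$ be interior and the parametrisation $C^1$. Then (I) and (R) hold provided that
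$$
H_\theta\ne H_{\theta_0}\text{ for }\theta\ne\theta_0,\quad\text{and}\quad\theta\mapsto H_\theta\text{ has injective differential at }\theta_0. \tag{1}
$$
Condition (1) holds automatically in the following two cases:

* the normalised echelon forms of [1, Section 4.1] with positive Kronecker indices, if the true model is minimal;
* scalar CARMA$(p,q)$ models parametrised by the coefficients of their monic autoregressive and moving average polynomials, if the true polynomials are coprime.

In particular, the coefficients of every invertible scalar CARMA$(p,q)$ model with coprime polynomials and (A1) can be estimated at rate $\sqrt n$ under $\alpha$-stable noise, for any unknown $\alpha\in(0,2]$ and any skewness.

The fourth moment in part 3 cannot be removed, in the following sense.

**Proposition 4.** Assume (A1)–(A3), let $(A,B)$ be controllable, and suppose $\mathbb E|L(1)|^2<\infty$ but $\mathbb E|L(1)|^4=\infty$. There are Lévy processes $L_n$ with
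$$
\Sigma^{L_n}\to\Sigma^L,\qquad \sqrt n\,|\Sigma^{L_n}-\Sigma^L|\to\infty,
$$
such that the total variation distance between the laws of $(Y_1,\dots,Y_n)$ under $L_n$ and $L$ tends to zero. Hence no estimator of the noise covariance is $\sqrt n$-consistent under both $L$ and $(L_n)$.

**Borrowed ideas.** Derivatives of a log characteristic function away from the origin were used as generalised covariances by Yeredor [9]. Step 2 below is the classical shift argument of realisation theory [10]. Section 5 uses the martingale method of Gordin and Lifšic [11], and Lemma 7 is in the spirit of Neveu's special functions [12].

## 3. The estimator

Let $Z_k=(Y_k,\dots,Y_{k+2N})\in\mathbb R^D$, where $D=(2N+1)d$. Write the dual variable as
$$
\xi=(\xi_0,\dots,\xi_{2N})=(v,u),\qquad v=(\xi_0,\dots,\xi_{N-1}),\quad u=(\xi_N,\dots,\xi_{2N}).
$$
The characteristic function $\varphi$ of $Z_0$ has no zeros, because $Z_0$ is infinitely divisible. Put
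$$
\Psi=-\log|\varphi|,\qquad \hat\varphi_n(\xi)=\frac1n\sum_{k=1}^ne^{i\xi\cdot Z_k},\qquad\hat\Psi_n=-\log\max(|\hat\varphi_n|,1/n).
$$
We describe a functional $\Phi_k(f)\in\mathcal H$ of a locally square integrable function $f$ on $\mathbb R^D$ and an integer $1\le k\le N$.

**Step 1: the state space.** Fix $b\in C_c^\infty(\mathbb R^D)$, positive on the open unit ball and zero elsewhere. Set
$$
S_f(y)=\int f(\xi)\,\nabla_u\nabla_v^T\big[b(\xi)e^{-|\xi-y|^2}\big]d\xi,\qquad \mathcal G(f)=\int S_f(y)S_f(y)^Tdy .
$$
Let the columns of $U$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $\mathcal G(f)$. The matrix $U$ has $N+1$ blocks of $d$ rows.

**Step 2: the dynamics.** Let $U^\uparrow$ consist of the first $N$ blocks of $U$, and $U^\downarrow$ of the last $N$. Let $\tilde C$ be the first block. Using the Moore–Penrose inverse and the principal logarithm, set
$$
\tilde A=\operatorname{Log}\big((U^\uparrow)^+U^\downarrow\big),\quad R=\mathcal L_{\tilde A^T}(\tilde C^T\tilde C),\quad \hat A=R^{1/2}\tilde AR^{-1/2},\quad\hat C=\tilde CR^{-1/2}.
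$$
In these coordinates,
$$
\hat A+\hat A^T=-\hat C^T\hat C,\qquad |z|^2=\int_0^\infty|\hat Ce^{\hat At}z|^2dt. \tag{2}
$$

**Step 3: the damped autocovariance.** Let $W$ be the $D\times k$ matrix with blocks $\hat Ce^{\hat Aj}$, $0\le j\le 2N$. Let $P_W$ be the orthogonal projection onto $\ker W^T$. Fix $\kappa_k\in C_c^\infty(\mathbb R)$ with $\int_{\mathbb R^{D-k}}\kappa_k(|y|^2)dy=1$. For $\omega\in C_c^\infty(\mathbb R^k)$ define
$$
\omega^W(\xi)=\det(W^TW)^{1/2}\,\omega(W^T\xi)\,\kappa_k(|P_W\xi|^2),\qquad
\mathcal D[\omega]=-\int f\,\nabla_{\xi_0}\omega^W\,d\xi\in\mathbb R^d .
$$
Splitting $\xi$ along $\operatorname{ran}W\oplus\ker W^T$ gives, for continuous $h$,
$$
\int h(W^T\xi)\,\omega^W(\xi)\,d\xi=\int h(w)\,\omega(w)\,dw. \tag{3}
$$
Define a $k\times d$ matrix $E$ and a $k\times k$ matrix $M$ by
$$
E_{il}=-\mathcal D_l[\partial_i\mu_k],\qquad M_{ij}=\frac12\sum_{l=1}^d\mathcal D_l\big[\partial_i\partial_j\big((\hat Cw)_l\,\mu_k(w)\big)\big].
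$$
The output is
$$
\Phi_k(f)(t)=\hat Ce^{\hat At}\big(E+\mathcal L_{\hat A}(M)\hat C^T\big). \tag{4}
$$

Finally, let $\hat k$ be the number of eigenvalues of $\mathcal G(\hat\Psi_n)$ exceeding $n^{-1/8}$, and set
$$
\hat\gamma_n=\Phi_{\hat k}(\hat\Psi_n).
$$
If $\hat k\notin\{1,\dots,N\}$, or $\tilde A$ is undefined or unstable, or $R$ is singular, set $\hat\gamma_n=0$.

Two invariances will be used. First, $f$ is only integrated against derivatives of test functions. So **adding a constant to $f$ changes neither $\mathcal G(f)$ nor $\Phi_k(f)$**.

Second, replacing $U$ by $U\Pi$ with $\Pi$ orthogonal replaces $(\hat A,\hat C,W)$ by $(\Pi^T\hat A\Pi,\hat C\Pi,W\Pi)$. Since $\mu_k$ is radial, it replaces $(E,M)$ by $(\Pi^TE,\Pi^TM\Pi)$. Thus (4) does not depend on the orthonormal basis chosen for $\operatorname{ran}U$.

## 4. Exact recovery from $\Psi$

Passing to the quotient by the unobservable subspace changes neither $Y$ nor $g$. We may therefore assume that $(A,C)$ is observable.

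Put $F=e^A$. By (A1), $A=\operatorname{Log}F$, so $A$ is a polynomial in $F$. Hence the matrix $O_j$ with blocks $C,CF,\dots,CF^j$ is injective for $j\ge N-1$. Write $O=O_N$.

Let $G=\mathcal L_A(B\Sigma_GB^T)C^T$. Let $V$ be the smallest $A$-invariant subspace containing $\operatorname{ran}G$ and $B(\operatorname{supp}\nu)$. Put $k=\dim V$. By (A3), $k\ge1$.

The Lévy–Khintchine formula for stochastic integrals gives $\Psi=\Psi_G+\Psi_J$, where
$$
\Psi_G(\xi)=\frac12\sum_{i,j}\xi_i^T\gamma_{\Sigma_G}(i-j)\xi_j,\qquad
\Psi_J(\xi)=\int_{\mathbb R}\!\int\Big(1-\cos\sum_j\xi_j\cdot g(j-s)x\Big)\nu(dx)\,ds.
$$
Here $\gamma_{\Sigma_G}(-j)=\gamma_{\Sigma_G}(j)^T$. Both functions are continuous. Their derivatives below are taken in the sense of distributions.

**Lemma 5.** $\operatorname{ran}\mathcal G(\Psi)=OV$.

*Proof.* The function $S_\Psi$ is the convolution of $b\,\nabla_u\nabla_v^T\Psi$ with a Gaussian. This convolution is injective on compactly supported distributions. So $a\in\ker\mathcal G(\Psi)$ if and only if
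$$
(a\cdot\nabla_u)\nabla_v\Psi=0\quad\text{on the open unit ball}. \tag{5}
$$
We show that (5) is equivalent to $O^Ta\perp V$.

Write the argument of the cosine in $\Psi_J$ as $\alpha_u(s,x)+\beta_v(s,x)$, separating the terms in $u$ and $v$. Then
$$
\alpha_u(s,x)=u^TOe^{A(N-s)}Bx\quad(s<N),\qquad\beta_v(s,x)=0\quad(s>N-1).
$$
The part of $\Psi_G$ involving both $u$ and $v$ is
$$
\sum_{j<N}u^TOF^{N-j}G\,\xi_j. \tag{6}
$$

Suppose $O^Ta\perp V$. Then $\alpha_a(s,x)=0$ for $s<N$ and $x\in\operatorname{supp}\nu$. Consequently $\Psi_J(v,u+ta)-\Psi_J(v,u)$ does not depend on $v$. By (6), the same holds for $\Psi_G$. This gives (5).

Conversely, (5) implies $\Psi(v,ta)=\Psi(v,0)+\Psi(0,ta)$ for small $v$ and $t$. The quadratic form $\Psi_G$ satisfies the parallelogram law, so
$$
\begin{aligned}
0&=\Psi(v,ta)+\Psi(-v,ta)-2\Psi(v,0)-2\Psi(0,ta)\\
&=-2\iint(1-\cos t\alpha_a)(1-\cos\beta_v)\,d\nu\,ds .
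\end{aligned}
$$
Take all small rational $t$ and $v$. For almost every $(s,x)$, either $\alpha_a(s,x)=0$ or $\beta_v(s,x)=0$ for all $v$.

For $s<0$, the second alternative implies $g(-s)x=0$. For fixed $x\ne0$ this holds only on a null set of $s$, by (A3) and analyticity. Analyticity and continuity now give
$$
a^TOe^{At}Bx=0\qquad(t\in\mathbb R,\ x\in\operatorname{supp}\nu).
$$
As in the first part, $\Psi_J$ therefore satisfies (5). Hence so does $\Psi_G$, and (6) gives $a^TOF^jG=0$ for $1\le j\le N$. Since $F$ is invertible, these powers span all polynomials in $F$, including all powers of $A$. Thus $O^Ta\perp V$. ∎

The next lemma is the main identity. An averaged Hessian of $\Psi$ alone would weight each jump according to its arrival time relative to the grid. The term involving $M$ in (4) corrects for this exactly.

**Lemma 6.** $\Phi_k(\Psi)$ is well defined and equals $\gamma_{\Sigma_*}$.

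*Proof.* By Lemma 5, $U=OT_0$ for an isomorphism $T_0:\mathbb R^k\to V$. The matrix $U^\uparrow=O_{N-1}T_0$ is injective, and $U^\downarrow=O_{N-1}FT_0$. Hence $\tilde A=T_0^{-1}A|_VT_0$ and $\tilde C=CT_0$. This pair is stable and observable, so $R\succ0$ and $W$ is injective.

With $T=T_0R^{-1/2}$ we have $AT=T\hat A$ and $CT=\hat C$. Write $G=TG_0$, and write $Bx=Tz(x)$ for $x\in\operatorname{supp}\nu$. Then $g(t)x=\hat Ce^{\hat At}z(x)$, so $|z(x)|=\|g(\cdot)x\|_{L^2}$ by (2). Therefore
$$
\gamma_{\Sigma_*}(t)=\hat Ce^{\hat At}\big(G_0+\mathcal L_{\hat A}(Q)\hat C^T\big),\qquad Q=\int z(x)z(x)^T\chi(|z(x)|)\,\nu(dx). \tag{7}
$$
With $(\hat A,\hat C)$ fixed, $E$ and $M$ are linear in $f$. We compute the contributions of $\Psi_G$ and $\Psi_J$ separately. Write $\mu=\mu_k$.

*Gaussian part.* We have $\nabla_{\xi_0}\Psi_G=\sum_j\gamma_{\Sigma_G}(j)^T\xi_j=G_0^TW^T\xi$. By (3), $\mathcal D[\omega]=\int G_0^Tw\,\omega(w)dw$. Integration by parts gives $E=G_0$ and $M=0$.

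*Jump part.* Put
$$
\psi(w)=\int(1-\cos w\cdot z(x))\,\nu(dx),\qquad\Xi(w)=\int_0^\infty\psi(e^{\hat A^Tt}w)\,dt.
$$
Splitting the integral defining $\Psi_J$ at $s=0$ gives
$$
\Psi_J(\xi)=\Xi(W^T\xi)+\text{a continuous function of }(\xi_1,\dots,\xi_{2N}).
$$
In particular, $\Xi$ is continuous. The chain rule and (3) give
$$
\mathcal D[\omega]=\langle\hat C\nabla\Xi,\omega\rangle.
$$
This is immediate for smooth $\Xi$, and extends to continuous $\Xi$ by locally uniform approximation. Thus, with $H=\langle\nabla^2\Xi,\mu\rangle$,
$$
E=H\hat C^T,\qquad M_{ij}=\tfrac12\big\langle(\hat Cw)\cdot\hat C\nabla\partial_i\partial_j\Xi,\ \mu\big\rangle. \tag{8}
$$

Differentiating $\Xi(e^{\hat A^Ts}w)$ at $s=0$ gives $(\hat A^Tw)\cdot\nabla\Xi=-\psi$. Two further derivatives give
$$
-\nabla^2\psi=\hat A\,\nabla^2\Xi+\nabla^2\Xi\,\hat A^T+\big((\hat A^Tw)\cdot\nabla\big)\nabla^2\Xi. \tag{9}
$$
Pair (9) with $\mu$. The left side becomes $-Q$, by Fubini's theorem and the definition of $\chi$.

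By (2), $\hat A^T=S-\frac12\hat C^T\hat C$ with $S$ skew-symmetric. Since $\mu$ is radial, $\operatorname{div}(\mu(w)Sw)=0$. So $S$ contributes nothing to the last term of (9), which by (8) becomes $-M$. We obtain
$$
-Q=\hat AH+H\hat A^T-M.
$$
Hence $H+\mathcal L_{\hat A}(M)=\mathcal L_{\hat A}(Q)$, and so $E+\mathcal L_{\hat A}(M)\hat C^T=\mathcal L_{\hat A}(Q)\hat C^T$.

Adding the two parts gives (7). ∎

## 5. A central limit theorem under a logarithmic moment

Under (A2) alone, excursions of $X$ away from the origin can be very long. We use the fact that a long excursion still visits any fixed cube only a bounded number of times on average.

We have $X_k=FX_{k-1}+\varepsilon_k$, where the $\varepsilon_k=\int_{k-1}^ke^{A(k-s)}B\,dL(s)$ are i.i.d. An infinitely divisible law has a logarithmic moment, or a moment of a given positive order, exactly when its Lévy measure restricted to $\{|x|>1\}$ does [13, Theorem 25.3]. Thus $\mathbb E\log(1+|\varepsilon_1|)<\infty$. The sequences $(X_k)$ and $(Z_k)$ are factors of $(\varepsilon_k)$, and hence ergodic. Let $P$ be the transition operator of $(X_k)$.

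Give the state space a norm in which $|Fx|\le\varrho|x|$ for some $\varrho\in(0,1)$. Partition it into a grid of cubes $\mathsf c$ of diameter at most one. Set
$$
\|h\|_*=\operatorname{Lip}(h)+\sum_{\mathsf c}\sup_{\mathsf c}|h|.
$$
The letter $K$ denotes constants that may change from line to line.

**Lemma 7.** If $\|h\|_*<\infty$ and $\mathbb Eh(X_0)=0$, there is a function $\mathsf u$ with $\mathsf u-P\mathsf u=h$ and $\|\mathsf u\|_\infty\le K\|h\|_*$. The constant does not depend on $h$.

*Proof.* Assume $\|h\|_*=1$. Fix $\lambda\in(\varrho,1)$ and put $p(r)=\mathbb P(|\varepsilon_1|>(\lambda-\varrho)r)$. By the logarithmic moment and dominated convergence, we can choose $r_0$ such that
$$
(1-\lambda)r_0>1,\qquad\sum_{j\ge0}p(r_0\lambda^{-j})\le\frac12,\qquad\sup_{r>r_0}\mathbb E\log\frac{1+\varrho r+|\varepsilon_1|}{1+r}<0 .
$$
Let $\tau=\inf\{k\ge0:|X_k|\le r_0\}$. The third inequality gives $\log(1+|X_k|)$ a uniformly negative drift before $\tau$. Hence $\mathbb E_x\tau<\infty$ for every starting point $x$.

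*Visits to a cube.* Let $\sigma$ be the first $k<\tau$ with $|\varepsilon_{k+1}|>(\lambda-\varrho)|X_k|$, and let $\sigma=\infty$ if there is none. For indices $k<\tau$ with $k\le\sigma$, the values $|X_k|$ exceed $r_0$, and each is at most $\lambda$ times the previous one. Listed in reverse order, they are at least $r_0,r_0\lambda^{-1},r_0\lambda^{-2},\dots$. Therefore
$$
\mathbb P_x(\sigma<\infty)=\mathbb E_x\sum_{k<\tau,\,k\le\sigma}p(|X_k|)\le\frac12 .
$$
If $|x|>r_0$ and $\sigma=\infty$, the norm falls by more than one at each step until $\tau$. The chain then does not return to its starting cube before $\tau$. By the strong Markov property, the expected number of visits to any cube before $\tau$ is at most two. Consequently
$$
\sup_x\mathbb E_x\sum_{k<\tau}|h(X_k)|\le2. \tag{10}
$$

*Solving the equation.* Running two chains with the same noise shows that
$$
|P^kh(x)-P^kh(x')|\le\min(2,\varrho^k|x-x'|).
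$$
Integrating $x'$ against the stationary law gives $P^kh(x)\to0$.

Put $s_n=\sum_{k<n}P^kh$. The same inequality shows that $\mathsf u(x)=\lim_n(s_n(x)-s_n(0))$ exists, and that
$$
|s_n(x)-s_n(0)|\le K\log(2+|x|). \tag{11}
$$
Since $Ps_n=s_n-h+P^nh$, dominated convergence gives $P\mathsf u=\mathsf u-h$.

*Boundedness.* With $n'=(n-\tau)^+$, the strong Markov property gives
$$
s_n(x)-s_n(0)=\mathbb E_x\sum_{k<\tau\wedge n}h(X_k)+\mathbb E_x[s_{n'}(X_\tau)-s_{n'}(0)]+\mathbb E_x[s_{n'}(0)-s_n(0)].
$$
The first two terms are bounded uniformly in $n$ and $x$, by (10) and (11). The integrand of the third is bounded by $\tau$, and tends to zero because $P^kh(0)\to0$. Letting $n\to\infty$ proves the bound. ∎

**Lemma 8.** For every closed ball $\mathbb B\subset\mathbb R^D$ centred at zero, there are random numbers $c_n>0$ such that $\delta_n=\hat\Psi_n+\log c_n-\Psi$ has the following properties:

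* $\|\delta_n\|_{L^2(\mathbb B)}=O(n^{-1/6})$ almost surely;
* $\sqrt n\,\delta_n$ converges in law in $L^2(\mathbb B)$ to a centred Gaussian element.

*Proof.* By the construction used for $\mu_N$, choose an even $\beta\in C_c^\infty(\mathbb R^D)$, positive on $\mathbb B$, such that
$$
f(y)=\int\beta(\xi)e^{i\xi\cdot y}d\xi>0\quad\text{for all }y.
$$
Let its support lie in $[-t_0,t_0]^D$, and put $\Lambda=(\pi/t_0)\mathbb Z^D$. For $q\in\Lambda$ define
$$
p_q=\mathbb Ef(Z_0-q),\qquad h_q(y)=f(y-q)-\frac{p_q}{p_0}f(y),\qquad c_n=\frac1{np_0}\sum_{k=1}^nf(Z_k).
$$
Since $f$ is a Schwartz function, $\sum_qp_q<\infty$. Also $\mathbb Eh_q(Z_0)=0$ and $\mathbb E|h_q(Z_0)|\le2p_q$. The function $\Delta_n=\beta(\hat\varphi_n-c_n\varphi)$ has Fourier coefficients
$$
\int\Delta_n(\xi)e^{-iq\cdot\xi}d\xi=\frac1n\sum_{k=1}^nh_q(Z_k). \tag{12}
$$

*Martingale decomposition.* Write $Z_k=O_{2N}X_k+\zeta_k$, where $\zeta_k$ is a linear function of $\varepsilon_{k+1},\dots,\varepsilon_{k+2N}$. Put $\bar h_q(x)=\mathbb Eh_q(O_{2N}x+\zeta_0)$.

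Because $O_{2N}$ is injective, $f(O_{2N}x+y)$ decays rapidly in the distance from $x$ to the minimiser of $|O_{2N}\,\cdot+y|$, uniformly in $y$. Hence $\sup_y\|f(O_{2N}\,\cdot+y)\|_*<\infty$, and so $\sup_q\|\bar h_q\|_*<\infty$. Lemma 7 gives solutions of $\mathsf u_q-P\mathsf u_q=\bar h_q$ that are bounded uniformly in $q$.

Let $\mathcal A_k=\sigma(\varepsilon_j:j\le k+2N)$ and
$$
T_{q,k}=\sum_{l=k+1}^{k+2N-1}\mathbb E[h_q(Z_l)\mid\mathcal A_k]+\mathsf u_q(X_{k+2N}).
$$
We have $\mathbb E[h_q(Z_{k+2N-1})\mid\mathcal A_{k-1}]=\bar h_q(X_{k+2N-1})$. It follows that $\mathbb E[h_q(Z_k)+T_{q,k}\mid\mathcal A_{k-1}]=T_{q,k-1}$. Therefore
$$
h_q(Z_k)=m_{q,k}+T_{q,k-1}-T_{q,k}, \tag{13}
$$
where $(m_{q,k})_k$ are stationary ergodic martingale differences. All terms are bounded uniformly in $q$.

Square integrable stationary ergodic martingale differences satisfy the central limit theorem [14]. By the Cramér–Wold device, any finite set of the coefficients (12), multiplied by $\sqrt n$, has a centred normal limit.

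*Tightness.* By (13),
$$
\mathbb E\Big[\sum_{l=k}^nh_q(Z_l)\,\Big|\,\mathcal A_k\Big]=h_q(Z_k)+T_{q,k}-\mathbb E[T_{q,n}\mid\mathcal A_k].
$$
This is bounded uniformly in $q,k,n$. Hence
$$
\mathbb E\Big(\sum_{k=1}^nh_q(Z_k)\Big)^2\le2\sum_{k=1}^n\mathbb E\Big[h_q(Z_k)\sum_{l=k}^nh_q(Z_l)\Big]\le Knp_q .
$$
Since $\sum p_q<\infty$, the coefficients (12), multiplied by $\sqrt n$, are tight in $\ell^2(\Lambda)$. By Parseval's identity, $\sqrt n\Delta_n$ converges to a centred Gaussian element of $L^2$, viewed as a real Hilbert space. We also get $\mathbb E\|\Delta_n\|_2^2\le K/n$.

*Almost sure rate.* Chebyshev's inequality gives $\mathbb P(\|\Delta_{j^2}\|_2>j^{-1/3})\le Kj^{-4/3}$, which is summable. Since $\Delta_n$ is an average of terms bounded in $L^2$, we have $\|\Delta_n-\Delta_{j^2}\|_2\le K/j$ for $j^2\le n<(j+1)^2$. Thus $\|\Delta_n\|_2=O(n^{-1/6})$ almost surely.

*Taking logarithms.* On $\mathbb B$, the function $|\beta\varphi|$ is bounded below. Put
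$$
e_n=\frac{\hat\varphi_n}{c_n\varphi}-1=\frac{\Delta_n}{c_n\beta\varphi}.
$$
By ergodicity, almost surely $c_n\to1$ and the empirical law of $(Z_k)$ converges weakly to the law of $Z_0$. So $e_n\to0$ uniformly on $\mathbb B$. For all large $n$,
$$
\delta_n=-\log|1+e_n|=-\operatorname{Re}e_n+O(|e_n|^2).
$$
The remainder has $L^2(\mathbb B)$ norm at most $K\|e_n\|_\infty\|e_n\|_2=o(\|e_n\|_2)$. Both claims follow. ∎

No rate of convergence for $c_n$ is needed, because the estimator is unchanged by additive constants.

## 6. Proofs of the theorems

**Proof of Theorem 1.** The map $\mathcal G$ is a continuous quadratic map on $L^2$ of the unit ball. By Lemma 5, $\mathcal G(\Psi)$ has rank $k=\dim V$. Near $\mathcal G(\Psi)$, the projection onto the top $k$ eigenvectors is smooth, and an orthonormal basis of its range can be chosen smoothly. By basis invariance, we may use that choice in (4).

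The proof of Lemma 6 shows that all operations in Step 2 are smooth near their values at $\Psi$. For $(\hat A,\hat C)$ near those values, the test functions in Step 3 are jointly smooth in $(\xi,\hat A,\hat C)$. They are supported in one fixed ball $\mathbb B$, which we take to contain the unit ball. Finally, $(A,C,G)\mapsto Ce^{A\cdot}G$ is smooth into $\mathcal H$ for stable $A$. Therefore $\Phi_k$ is continuously Fréchet differentiable near $\Psi$ in $L^2(\mathbb B)$.

Apply Lemma 8 to $\mathbb B$. By invariance under constants,
$$
\mathcal G(\hat\Psi_n)=\mathcal G(\Psi+\delta_n)=\mathcal G(\Psi)+O(n^{-1/6})\quad\text{almost surely}.
$$
Thus, almost surely for all large $n$, we have $\hat k=k$ and $\hat\gamma_n=\Phi_k(\Psi+\delta_n)$. Lemma 6, continuity and the delta method finish the proof. ∎

**Proof of Theorem 2.** *Part 1.* If $\Sigma\succeq0$ is nonzero, then $\operatorname{tr}\gamma_{\theta,\Sigma}(0)>0$. Compactness and homogeneity give $\|\gamma_{\theta,\Sigma}\|\ge c\operatorname{tr}\Sigma$ for some $c>0$. So minimisers exist, and they satisfy
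$$
\|\gamma_{\hat\theta_n,\hat\Sigma_n}-\gamma_{\theta_0,\Sigma_*}\|\le2\|\hat\gamma_n-\gamma_{\theta_0,\Sigma_*}\|\to0\quad\text{almost surely}.
$$
They therefore stay in a compact set. By (I), their only limit point is $(\theta_0,\Sigma_*)$.

*Part 2.* Write $\eta=(\theta,\Sigma)$ and $\eta_0=(\theta_0,\Sigma_*)$. Let $J(\eta)$ be the differential of $\gamma_\eta$. Since $\Sigma_*\succ0$, the point $\eta_0$ is interior. For large $n$ the first-order condition $J(\hat\eta_n)^*(\hat\gamma_n-\gamma_{\hat\eta_n})=0$ holds. With $\bar J_n=\int_0^1J(\eta_0+s(\hat\eta_n-\eta_0))ds$, it reads
$$
J(\hat\eta_n)^*\bar J_n\,(\hat\eta_n-\eta_0)=J(\hat\eta_n)^*(\hat\gamma_n-\gamma_{\eta_0}).
$$
Both $J(\hat\eta_n)$ and $\bar J_n$ tend to $J$, and $J^*J$ is invertible by (R). Apply Theorem 1.

*Part 3.* Let $\tilde\gamma_n(j)$ be the mean-corrected sample autocovariances. Let $\hat\Sigma_n^L$ minimise
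$$
\sum_{j=0}^{N-1}|\tilde\gamma_n(j)-\gamma_{\hat\theta_n,\Sigma}(j)|^2
$$
over symmetric $\Sigma$, using the Frobenius norm.

The linear map $\Sigma\mapsto(\gamma_{\theta_0,\Sigma}(j))_{j<N}$ is injective. Indeed, $e^{A_{\theta_0}t}$ is a polynomial of degree less than $N$ in $e^{A_{\theta_0}}$. So an element $\Sigma$ of the kernel has $\gamma_{\theta_0,\Sigma}\equiv0$. Applying (I) to $I_m$ and $I_m+\epsilon\Sigma$, with $\epsilon$ small, gives $\Sigma=0$.

Thus $\hat\Sigma^L_n$ is locally a continuous function of $(\hat\theta_n,\tilde\gamma_n)$, and a $C^1$ function under (R). Strong consistency follows from part 1 and the ergodic theorem.

Now assume four moments. Let $h$ be a polynomial of degree at most two with $\mathbb Eh(Z_0)=0$, and define $\bar h$ as in Lemma 8. Each $P^j\bar h$ is a polynomial of degree at most two. Its nonconstant coefficients decay geometrically in $j$. So does its constant coefficient, since its stationary mean is zero.

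Hence $\mathsf u=\sum_jP^j\bar h$ is a polynomial of degree at most two, and (13) holds for $h$ with square integrable terms. The convergence in Lemma 8 therefore holds jointly with the central limit theorem for the sample means and second moments. The delta method completes the proof. ∎

## 7. Proofs of the propositions

**Proof of Proposition 3.** Extend $\gamma_{\theta,\Sigma}$ by $\gamma(-t)=\gamma(t)^T$. Its Fourier transform is $H_\theta(z)\Sigma H_\theta(-z)^T$ on the imaginary axis. Let $z_*\in\{0,\infty\}$ be the point of normalisation.

For (I), put $T=H_{\theta_0}^{-1}H_\theta$. Equality of the autocovariances gives the rational identity
$$
T(z)\Sigma T(-z)^T=\Sigma_0.
$$
Since $T(z_*)=I$, we get $\Sigma=\Sigma_0$. Neither $T$ nor $T^{-1}$ has poles in $\operatorname{Re}z\ge0$. The identity then shows that $T$ has no poles in $\operatorname{Re}z\le0$. It is also bounded at infinity, so $T\equiv I$. By (1), $\theta=\theta_0$.

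For (R), let $(\dot\theta,\dot\Sigma)$ lie in the kernel of the differential, and put $T=H_{\theta_0}^{-1}\dot H$. Then
$$
T(z)\Sigma_0+\Sigma_0T(-z)^T+\dot\Sigma=0.
$$
The coefficients $C_\theta A_\theta^jB_\theta$ with $j<\ell-1$ vanish for all $\theta$. So $\dot H=O(z^{-\ell})$, and $T$ is bounded at infinity. The normalisation gives $T(z_*)=0$, and hence $\dot\Sigma=0$. As before, $T$ has no poles in either closed half-plane. Thus $T\equiv0$, and (1) gives $\dot\theta=0$.

It remains to check (1) in the two examples. In an echelon form with Kronecker indices $\nu_i$, the rows $e_i^TCA^j$, $0\le j<\nu_i$, form the identity matrix. Each $A^lB$ is therefore a fixed selection of rows from the Laurent coefficients $CA^jB$ of $H$. By controllability at $\theta_0$, these matrices determine $(A,B)$.

Likewise, $\dot H=0$ gives $\dot B=0$ and $\dot A\,A^lB=0$ for all $l$, so $\dot A=0$. The free parameters are polynomial functions of $(A,B)$, which proves (1).

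In the scalar case write $H=b/a$. If $ba_0=b_0a$, coprimality gives $a_0\mid a$. Hence $a=a_0$ and $b=b_0$. If $\dot H=0$, then $\dot b\,a_0=b_0\dot a$. Now $a_0\mid\dot a$ and $\deg\dot a<p$, so $\dot a=\dot b=0$. ∎

**Proof of Proposition 4.** For large $r$ put $q_r(x)=|x|^21_{1<|x|\le r}$ and $I_r=\int q_r^2d\nu$. Since the fourth moment is infinite, $I_r\to\infty$.

Let $\delta=n^{-1/2}I_r^{-3/4}q_r$. Add to $L$ an independent compound Poisson process with Lévy measure $\delta\,d\nu$. The covariance increases by a positive semidefinite matrix of trace $n^{-1/2}I_r^{1/4}$.

On $[0,n]$, the two Lévy processes differ in law only through their Poisson measures of jumps with $1<|x|\le r$. The Hellinger affinity of these Poisson measures is
$$
\exp\Big(-\frac n2\int(\sqrt{1+\delta}-1)^2d\nu\Big)\ge\exp\big(-I_r^{-1/2}/8\big).
$$

The law of $X_0$ is operator self-decomposable [8]. By (A3) and controllability, it is not concentrated on a hyperplane. Every such law has a density [15]. For fixed $r$, the perturbation adds to $X_0$ an independent variable whose expected norm is $O(n^{-1/2})$. By continuity of translation in $L^1$, the law of $X_0$ changes by $o(1)$ in total variation.

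The observations are a fixed function of the independent pair $X_0$ and $L|_{[0,n]}$. Letting $r=r_n\to\infty$ sufficiently slowly gives all the assertions. ∎
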